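\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\newcommand{\scf}{\mathsf{SCF}_{p,\infty}}
\newcommand{\dcf}{\mathsf{DCF}}
\newcommand{\eq}{^{\mathrm{eq}}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Simple groups in fields of positive characteristic]{Simple groups in separably closed and differentially closed fields}
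\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a separably closed field of infinite imperfection degree, or a differentially closed field, of characteristic $p>0$. Although $K$ does not eliminate imaginaries, we show that every group interpretable in $K$ is linear, up to finite index and a solvable kernel, and we determine the simple ones. For $p\geq5$, every infinite simple interpretable group is a Chevalley group over a finite extension of $K$. Cassidy's theorem that simple differential algebraic groups are algebraic holds in every odd characteristic, and fails in characteristic $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field, possibly with additional structure. A group is \emph{interpretable} in $K$ if it is definable in $K\eq$. It is \emph{definably simple} if it is not abelian and has no proper non-trivial definable normal subgroup. We call it \emph{algebraic} if it is definably isomorphic to the group of $K$-points of an algebraic group over $K$.

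In algebraically closed fields all interpretable groups are algebraic, by the theorem of Weil and Hrushovski. Messmer \cite{Me94} and Bouscaren and Delon \cite{BD02} obtained the same conclusion for separably closed fields of finite imperfection degree. In a differentially closed field of characteristic $0$, every interpretable group embeds in an algebraic group \cite{Pi97}, and by Cassidy's theorem \cite{Ca89} the infinite simple ones are Chevalley groups over the field or over its constants. In each of these settings, elimination of imaginaries provides coordinates on the group from the start.

No such coordinates are available in the theory $\scf$ of separably closed fields of infinite imperfection degree, or in the theory $\dcf_p$ of differentially closed fields of characteristic $p>0$. Both are stable, indeed equational, by results of Martin-Pizarro and Ziegler and of Srour (see \cite{MPZ}). However, neither eliminates imaginaries \cite{De88,MW95}, even geometrically \cite{Ba24}. For instance, the group $K/K^p$ has no non-trivial homomorphism to an algebraic group which is definable in $\scf$. The same difficulty arises for pairs of algebraically closed fields, where Blossier and Martin-Pizarro \cite{BM14} analysed the interpretable groups by means of Pillay's description of the imaginaries \cite{Pi07}. To our knowledge, the simple groups of $\scf$ and $\dcf_p$ have not been classified before.

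\begin{main}
Let $H$ be a group interpretable in a model $K$ of $\scf$ or $\dcf_p$.
\begin{enumerate}
\item Some definable subgroup of finite index in $H$ has a definable homomorphism to some $\GL_N(K)$ with solvable kernel.
\end{enumerate}
Suppose moreover that $H$ is infinite and definably simple.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $p\geq5$, then $H$ is definably isomorphic to a simple Chevalley group over a finite extension of $K$. If $p=3$, the only further groups are mixed groups of type $G_2$. If $p=2$, the further groups are mixed groups of type $F_4$ and groups of type $A_1$, $B_r$ or $C_r$ as described in Theorem \ref{T:dense}.
\item The group $H$ is algebraic, unless the theory is $\dcf_2$.
\end{enumerate}
In $\dcf_2$ there is a definable simple group which is not definably isomorphic to any group interpretable in the pure field.
\end{main}

In the three exceptional families of characteristic $2$, the root groups are definable vector spaces which need not be fields. We do not list the spaces which occur.

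The proof does not pass through a description of the imaginaries. In Section \ref{S:real} we attach to an imaginary a field and a space of K\"ahler differentials, and show that both behave well under independence. For the generic element of a group, the field yields homomorphisms to algebraic groups, as it does for real groups in \cite{Pi97,BD02,BMW15}. If the field is trivial, the differentials play the role of the Maurer--Cartan form and produce a commutative quotient. This gives (1) in Section \ref{S:linear}. A definable linear group turns out to be a directed union of algebraic groups over a fixed subfield $K^{p^n}$, from which we extract its root groups in Section \ref{S:dense}. The computations with root groups are of a classical kind, cf.\ \cite{Nu83,Tim01}. Equationality enters in Section \ref{S:alg}, where we prove (3).

\section{Stable groups and generic types}

The material of this section is standard, and our reference is \cite{Po01}. Fix a sufficiently saturated and homogeneous model of a countable stable theory. Imaginaries are allowed, and a \emph{model} is a small elementary substructure. We write $A\perp_CB$ for non-forking independence. A type-definable group is always a subgroup of some definable group, and a map on it is \emph{definable} if it is the restriction of a definable map.

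\begin{fact}\label{F:groups}
Let $Q$ be a group type-definable over a model $M$.
\begin{enumerate}
\item The group $Q$ is an intersection of definable groups. Any intersection of type-definable subgroups of $Q$ is type-definable over a small set.
\item There is a smallest type-definable subgroup $Q^0$ of bounded index. If $Q$ is \emph{connected}, that is $Q=Q^0$, it has a unique generic type. If $x$ is generic over $Mz$, with $z$ in $Q$, then so are $zx$ and $xz$.
\item Let $Q$ be connected, and let $\varphi$ map its generic elements over $M$ to some group, with $\varphi(xy)=\varphi(x)\varphi(y)$ whenever $x\perp_My$. Then $\varphi$ extends to a homomorphism on $Q$, given by $\varphi(z)=\varphi(zx)\varphi(x)\inv$ for $x$ generic over $Mz$. The extension is definable if $\varphi$ is.
\end{enumerate}
\end{fact}

Let $M$ be a separably closed field and $a$ a possibly infinite tuple generating a regular extension of $M$. A \emph{copy} of $a$ is a tuple with the same ideal over $M$. A \emph{birational group law} on $a$ is an operation $*$, given by rational functions over $M$, with the following properties for algebraically independent copies $a$, $b$ and $c$: the tuple $a*b$ is a copy of $a$, algebraically independent from $a$ and from $b$, and
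\[M(a,b)=M(a,a*b)=M(a*b,b),\qquad (a*b)*c=a*(b*c).\]

\begin{fact}\label{F:Weil}
(\cite{We55,Hr90}, see also \cite{Pi97}) Given a birational group law on $a$, there are connected algebraic groups $G_i$ over $M$ and points $g_i(a)$ in $G_i(M(a))$ such that $g_i(a*b)=g_i(a)g_i(b)$ and $M(a)$ is purely inseparable over the field generated by $M$ and the $g_i(a)$. If $a$ is finite, one may take a single group $G$ and a generic point $g(a)$ of $G$ with $M(g(a))=M(a)$.
\end{fact}

\section{Model Theory of $\scf$ and $\dcf_p$}

From now on, $K$ is a sufficiently saturated and homogeneous model of $\scf$ (\emph{the separable case}) or of $\dcf_p$ (\emph{the differential case}). This is no restriction for the Main Theorem: definable simplicity passes to elementary extensions, and the conclusions descend from them. In the differential case, the derivation $\delta$ has constants $K^p$, and the underlying field is a model of $\scf$.

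A subfield $A$ is \emph{closed} if the extension $A\subset K$ is separable and, in the differential case, $\delta(A)\subset A$. Equivalently, $A$ is closed under the $\lambda$-functions, respectively under $\delta$ and the function $s$ which sends a constant to its $p^{\text{th}}$ root and other elements to $0$.

\begin{fact}\label{F:QE}
(\cite{De88,Sh73,Wo76}) Both theories are stable and eliminate quantifiers in the languages just mentioned. Thus an isomorphism between closed subfields, commuting with $\delta$ in the differential case, is elementary. Closed subfields are definably closed in $K$. In the separable case, the separable closure of a small closed field containing a model is a model.
\end{fact}

Fix a model $M$, and let $\Omega=\Omega_{K/M}$ be the $K$-vector space of K\"ahler differentials. The kernel of $d\colon K\to\Omega$ is $MK^p$, and a family is $p$-independent over $M$ exactly if its differentials are linearly independent. Automorphisms of $K$ over $M$ act semilinearly on $\Omega$. For a closed field $A\supset M$, denote by $\Omega(A)$ the $K$-span of $dA$. The differentials of a $p$-basis of $A$ over $M$ form a basis of $\Omega(A)$.

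\begin{lemma}\label{L:ind}
For closed fields $A$ and $B$ containing $M$, the following are equivalent:
\begin{enumerate}[(a)]
\item $A\perp_MB$.
\item $A$ and $B$ are linearly disjoint over $M$ and, in the separable case, we have $\Omega(A)\cap\Omega(B)=0$.
\item $A$ and $B$ are linearly disjoint over $M$, and the compositum $AB$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). Linear disjointness holds because $\tp(A/B)$ is finitely satisfiable in $M$. In the separable case, $K^pA$ and $K^pB$ are linearly disjoint over $K^pM$ \cite[Corollary 4.3]{MPZ}. So $p$-bases of $A$ and of $B$ over $M$ are jointly $p$-independent over $M$, which gives (b).

Assume (b). In the separable case, these two bases together with a $p$-basis of $M$ are $p$-independent in $K$ and generate $AB$ over $(AB)^p$. Hence $AB\subset K$ is separable. In the differential case, $AB$ is closed by a lemma of Shelah \cite{Sh73}, see \cite[Lemma 7.6 and Remark 6.2]{MPZ}.

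Finally, at most one extension of $\tp(A/M)$ to $B$ satisfies (c), by Fact \ref{F:QE}, and we have just seen that the non-forking one does.
\end{proof}

If $P\supset M$ is another model, then $\Omega_{K/P}=\Omega/\Omega(P)$. Write $\langle da\rangle$ for the span of the differentials of a real tuple $a$. In the separable case, the lemma applied over $P$ gives
\begin{equation}\label{E:meet}
a\perp_Pb\quad\Longrightarrow\quad\langle da\rangle\cap\langle db\rangle\subset\Omega(P).
\end{equation}

Call a tuple $x$ in $K^e$ \emph{free} over $M$ if it is $p$-independent over $M$ in the separable case, and if all the $\delta^jx_i$ are algebraically independent over $M$ in the differential case.

\begin{remark}\label{R:free}
An $M$-definable additive subgroup of $K^e$ which contains a free tuple over $M$ equals $K^e$.
\end{remark}

\begin{proof}
Every tuple is a difference of two free ones, so it suffices to see that all free tuples have the same type. This follows once we know that the field $F$ generated over $M$ by $x$ (and its derivatives) is closed. The separable case is clear. In the differential case, let $\partial_{i,j}$ be the partial derivative with respect to $\delta^jx_i$. Then $[\partial_{i,j+1},\delta]=\partial_{i,j}$. If $\delta f=0$, descending induction on $j$ shows that all $\partial_{i,j}f$ vanish. So $f$ lies in $MF^p=M\otimes_{M^p}F^p$, whose constants are $F^p$.
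\end{proof}

On spaces of finite dimension over a sufficiently small subfield $K^{p^n}$, a given formula sees only the ring structure.

\begin{lemma}\label{L:pieces}
Let $X\subset K^e$ be definable. For all sufficiently large $n$ and for every finite-dimensional $K^{p^n}$-subspace $W$ of $K^e$, the set $X\cap W$ is defined, in linear coordinates on $W$, by a quantifier-free ring formula over $K^{p^n}$.
\end{lemma}

\begin{proof}
Take $n$ greater than the number of occurrences of $\lambda$-functions, or of $s$, in a quantifier-free definition of $X$. Choose a model $M$ containing its parameters and a basis $(w_i)$ of $W$. For a tuple $c$, put $w(c)=\sum_i c_i^{p^n}w_i$ and $F_j=M(c^{p^j})$.

For $j\geq1$ we have $F_j=MF_{j-1}^p$. Since $K^p$ and $M$ are linearly disjoint over $M^p$, the fields $K^p$ and $F_j$ are linearly disjoint over $F_{j-1}^p$. Therefore the $\lambda$-functions and $s$ map $F_j$ to $F_{j-1}$, and their values are determined by the field structure of $F_{j-1}$. In the differential case, $\delta$ restricts on $F_j$ to the derivation which extends that of $M$ and kills $c^{p^j}$.

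As $w(c)$ lies in $F_n$, whether it belongs to $X$ depends only on the ideal of $c$ over $M$. By compactness, this condition is a quantifier-free ring formula in $c$. Apply the $n^{\text{th}}$ power of Frobenius to it.
\end{proof}

\section{Real parts and differentials of imaginaries}\label{S:real}

We keep the model $M$ fixed. Let $x$ be a small tuple of imaginaries. A \emph{model for $x$} is a model $P\supset M$ with $x$ in $P\eq$.

\begin{definition}
The \emph{real part} of $x$ is the closed field $k_x=\dcl\eq(Mx)\cap K$. In the separable case, the \emph{space of differentials} of $x$ is
\[\Omega_x=\bigcap\{\Omega(P)\mid P\text{ a model for }x\}.\]
\end{definition}

Both depend only on $\dcl\eq(Mx)$, and both are compatible with automorphisms over $M$.

\begin{example}\label{X:class}
In the separable case, let $(t,u)$ be free over $M$ and let $x$ be the coset $t+K^p$. The field $k_x$ lies in $M(t)\cap M(t+u^p)=M$. Every model for $x$ contains a representative of the coset, so $\Omega_x=K\,dt$.
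\end{example}

\begin{remark}\label{R:support}
Let $F$ be a field, and let $R\neq0$ be a subspace of $F^{(I)}$ which is invariant under a group of automorphisms of $F$, acting coordinatewise. Then $R$ contains a non-zero fixed vector. Indeed, take a non-zero vector of minimal support and scale one of its coordinates to $1$.
\end{remark}

\begin{lemma}\label{L:real}
If $x\perp_My$, then $k_{(x,y)}=k_xk_y$.
\end{lemma}

\begin{proof}
Choose sufficiently saturated and homogeneous models $A$ for $x$ and $B$ for $y$, independent over $M$. An element $z$ of $k_{(x,y)}$ lies in $AB$, the fraction field of $A\otimes_MB$, by Lemma \ref{L:ind} and Fact \ref{F:QE}. So the $A$-vector space
\[R=\{(u,v)\in(A\otimes_MB)^2\mid u=zv\}\]
is not zero. Take coordinates with respect to an $M$-basis of $B$. By stationarity, an automorphism of $A$ over $Mx$ extends to an automorphism of $K$ over $B$. The extension fixes $z$ and thus preserves $R$. By Remark \ref{R:support}, some non-zero vector of $R$ has coordinates in $k_x$.

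Hence the $B$-vector space $R\cap(k_x\otimes_MB)^2$ is not zero. The same argument, with automorphisms of $B$ over $My$, gives a non-zero pair $(u,v)$ in $(k_x\otimes_Mk_y)^2$ with $u=zv$. Thus $z$ lies in $k_xk_y$. The other inclusion is obvious.
\end{proof}

\begin{lemma}\label{L:diff}
In the separable case, if $x\perp_My$, then $\Omega_{(x,y)}=\Omega_x\oplus\Omega_y$.
\end{lemma}

\begin{proof}
Choose models $A$ for $x$ and $B$ for $y$, independent over $M$. The spaces $\Omega_x$ and $\Omega_y$ lie in $\Omega_{(x,y)}$, and their sum is direct by Lemma \ref{L:ind}. The separable closure of $AB$ is a model for $(x,y)$, so each $w$ in $\Omega_{(x,y)}$ is uniquely a sum $w_A+w_B$ in $\Omega(A)\oplus\Omega(B)$. By symmetry, it suffices to show that $w_A$ lies in $\Omega_x$.

Let $A'$ be any model for $x$ with $A'\perp_{Mx}AB$. Then $AA'\perp_MB$, so some model $A^*\supset AA'$ is independent from $B$ over $M$. The decompositions of $w$ relative to $(A,B)$ and to $(A',B)$ both take place in $\Omega(A^*)\oplus\Omega(B)$, so they agree. Hence $w_A$ lies in $\Omega(A')$.

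Given a model $P$ for $x$, choose models $A'$ and $A''$ for $x$ with $A'\perp_{Mx}ABP$ and $A''\perp_{Mx}ABPA'$. Then $A'\perp_PA''$, so $w_A$ lies in $\Omega(A')\cap\Omega(A'')\subset\Omega(P)$, by \eqref{E:meet}.
\end{proof}

The two invariants cannot both be trivial.

\begin{lemma}\label{L:nontrivial}
If $x$ is not in $M\eq$ and $k_x=M$, then we are in the separable case and $\Omega_x\neq0$.
\end{lemma}

\begin{proof}
A real element of $\acl\eq(Mx)$ is a root of a polynomial over $k_x=M$, so it lies in $M$. Choose models $A$ and $B$ for $x$, independent over $Mx$, with $B$ sufficiently saturated and homogeneous. Every automorphism of $B$ over $\acl\eq(Mx)$ extends to an automorphism of $K$ over $A$. By Remark \ref{R:support}, elements of $A$ which are linearly dependent over $B$ are so over $M$.

Thus $A$ and $B$ are linearly disjoint over $M$. They are not independent over $M$, because both define $x$. By Lemma \ref{L:ind}, we are in the separable case, and there are finite tuples $a$ in $A$ and $b$ in $B$ with $\langle da\rangle\cap\langle db\rangle\neq0$.

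Let $(a_i)_{i<\omega}$ be a Morley sequence in $\tp(a/B)$. For finite $I$, the dimension of
\[U_I=\sum_{i\in I}\bigl(\langle da_i\rangle\cap\langle db\rangle\bigr)\]
depends only on $|I|$ and is at most the length of $b$. Choose $r$ for which it is maximal. Then $U_I=U_{I\cup J}=U_J$ whenever $|I|=|J|=r$. Call this non-zero space $U$. It does not change if we prolong the sequence.

Given a model $P$ for $x$, prolong the sequence by $2r$ terms independent over $B$ from $P$ and the earlier terms, and split them into halves $a_I$ and $a_J$. Since $a\perp_{Mx}B$, we have $a_I\perp_Pa_J$. By \eqref{E:meet}, the space $U=U_I=U_J$ lies in $\Omega(P)$. Therefore $U\subset\Omega_x$.
\end{proof}

\section{Linearity of interpretable groups}\label{S:linear}

In the next two statements, $Q$ is a connected group in $K\eq$, type-definable over the model $M$.

\begin{lemma}\label{L:rho}
There are $M$-definable homomorphisms $\rho_i\colon Q\to G_i(K)$ to algebraic groups whose common kernel $N$ has the following properties.
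\begin{enumerate}
\item If $f$ is a real-valued function definable over a model $M'\supset M$, then $f(zx)=f(x)$ for all $z$ in $N$ and $x$ generic over $M'z$.
\item If $N=Q$, then $k_x=M$ for $x$ generic over $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For generic $x$, enumerate $k_x$ as $a(x)$, where $a$ is a tuple of $M$-definable functions. If $x$ and $y$ are independent generics, then $x$, $y$ and $xy$ are pairwise independent, and any two define the third. Lemma \ref{L:real} gives
\[k_xk_y=k_xk_{xy}=k_{xy}k_y.\]
Together with Lemma \ref{L:ind}, this shows that $a(x)*a(y)=a(xy)$ is a birational group law. By Facts \ref{F:Weil} and \ref{F:groups}, the maps $x\mapsto g_i(a(x))$ extend to definable homomorphisms $\rho_i$.

The field $k_x$ is purely inseparable over the field generated by $M$ and the $\rho_i(x)$. This gives (2), and shows that $a(zx)=a(x)$ in the situation of (1). By Lemma \ref{L:real}, the value $f(x)$ lies in $M'k_x$, so $f$ agrees on generics over $M'$ with a rational function of $a$. Hence (1) follows.
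\end{proof}

\begin{prop}\label{P:MC}
Suppose that $Q\neq1$ and that $k_x=M$ for $x$ generic. Then some proper type-definable subgroup of $Q$ contains all commutators.
\end{prop}

\begin{proof}
Fix a generic element $a$ over $M$. By Lemma \ref{L:nontrivial}, we are in the separable case and $W=\Omega_a$ is not zero. Fix a basis of $W$, and a model $M'$ for $a$ so large that automorphisms over $M'$ fix each basis vector. In the rest of the proof, \emph{generic} and \emph{independent} refer to $M'$.

For $x$ generic, Lemma \ref{L:diff} gives
\[\Omega_a\oplus\Omega_x=\Omega_a\oplus\Omega_{ax}=\Omega_{ax}\oplus\Omega_x.\]
Thus $\Omega_{ax}$ is the graph of a linear isomorphism $\omega_x\colon W\to\Omega_x$. For the same reason, if $x$ and $y$ are independent generics, then $\Omega_{xy}$ lies in $\Omega_x\oplus\Omega_y$ and projects isomorphically onto both summands.

We claim that
\begin{equation}\label{E:add}
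\omega_{xy}=\omega_x+\omega_y.
\end{equation}
For $w$ in $W$, the vector $w+\omega_{xy}(w)$ lies in $\Omega_{axy}\subset\Omega_{ax}\oplus\Omega_y$. Compare components in $\Omega_a\oplus\Omega_x\oplus\Omega_y$. The first one is $w$, so the second one is $\omega_x(w)$. Consequently
\[\omega_{xy}=\omega_x+\omega_y\circ\theta(x,y)\]
for a unique $\theta(x,y)$ in $\GL(W)$. The matrix entries of $\theta(x,y)$ are fixed by all automorphisms over $M'$, $x$ and $y$. By Lemma \ref{L:real}, they lie in $M'k_xk_y=M'$. All pairs of independent generics are conjugate over $M'$, so $\theta=\theta(x,y)$ does not depend on the pair. For three independent generics we obtain
\[\omega_x+\omega_y\theta+\omega_z\theta=\omega_{(xy)z}=\omega_{x(yz)}=\omega_x+\omega_y\theta+\omega_z\theta^2.\]
Hence $\theta^2=\theta$, so $\theta=1$, and \eqref{E:add} is proved.

Pick a basis vector $w$ and set $\varphi(x)=\omega_x(w)\neq0$. To obtain a type-definable kernel, we lift $\varphi$ to a space in which equality is definable.

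In the space $\Omega_K$ of absolute differentials, the condition $\sum_i b_i\,dc_i=0$ is definable in the finite tuples $b$ and $c$. Indeed, the linear relations among the $dc_i$ are spanned by those obtained by differentiating the $K^p$-linear relations among the monomials $c^\nu$ with all $\nu_i<p$. Therefore vanishing in $\Omega_K/\langle dm\rangle$ is definable as well, for every finite tuple $m$ in $M$. The space $\Omega$ is the direct limit of these quotients.

Write $\varphi(x)=\sum_i b_i\,dc_i$ for one generic $x$, and let $q=\tp(x,b,c/M')$. The same equality holds for all realisations of $q$. By compactness and \eqref{E:add}, there is a finite $m$ such that, in $\Omega'=\Omega_K/\langle dm\rangle$:
\begin{itemize}
\item the element $\varphi'(x)=\sum_i b_i\,dc_i$ depends only on the first entry of the realisation $(x,b,c)$ of $q$;
\item $\varphi'(xy)=\varphi'(x)+\varphi'(y)$ for independent generics $x$ and $y$.
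\end{itemize}
By Fact \ref{F:groups}, the map $\varphi'$ extends to a non-zero homomorphism $Q\to\Omega'$. An element $z$ lies in its kernel if and only if there are realisations $(x,b,c)$ and $(zx,b',c')$ of $q$, with $x$ generic over $M'z$, such that $\sum_i b_i\,dc_i=\sum_i b'_i\,dc'_i$ in $\Omega'$. This condition is type-definable.
\end{proof}

\begin{theorem}\label{T:linear}
Every group $H$ interpretable in $K$ has a definable subgroup $H_1$ of finite index with a definable homomorphism $H_1\to G(K)$, where $G$ is a split semisimple adjoint group over $\mathbb F_p$, whose kernel is solvable and whose image is Zariski-dense.
\end{theorem}

\begin{proof}
Let $H$ be defined over $M$. Apply Lemma \ref{L:rho} to $H^0$, obtaining $\rho_i$ and $N$. We first show that $N$ is solvable.

Suppose not, and consider the non-solvable subgroups of $N$ which are type-definable over $M$ and normal in $H^0$. Solvability of a given length is expressed by an identity. By compactness, the intersection of a chain of such groups is thus again non-solvable, so there is a minimal one, say $Q$.

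Let $Q'$ be the smallest type-definable subgroup containing the commutators of $Q$. It is invariant over $M$, hence type-definable over $M$. It is also normal in $H^0$ and non-solvable, so $Q'=Q$. For $z$ in $Q$, the elements $h$ of $H^0$ with $[h,z]\in Q^0$ form a type-definable subgroup of bounded index, which must be $H^0$. So $Q/Q^0$ is abelian, and therefore $Q$ is connected.

By Proposition \ref{P:MC} and Lemma \ref{L:rho}(2), applied to $Q$, there is a non-trivial $M$-definable homomorphism $\sigma$ from $Q$ to an algebraic group. Take $z$ in $Q$, then $y$ generic in $Q$ over $Mz$, and $h$ generic in $H^0$ over a model for $(y,z)$. Since $z$ lies in $N$, Lemma \ref{L:rho}(1) applies to the function $f(h)=\sigma(hyh\inv)$, and gives
\[\sigma(z)\,\sigma(hyh\inv)\,\sigma(z)\inv=\sigma(hyh\inv).\]
Now $y$ is generic over $Mzh$, hence so is $hyh\inv$. Thus $\sigma(z)$ commutes with the image of every generic over $Mz$, and so with all of $\sigma(Q)$. Then $\sigma(Q)$ is abelian and $\ker\sigma\supset Q'=Q$, a contradiction.

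So $N$ is solvable. By compactness, finitely many of the $\rho_i$ extend to homomorphisms on a definable subgroup $H_1$ of finite index, with solvable common kernel. Shrinking $H_1$, we may assume that the Zariski closure of its image is connected. Over the algebraic closure of $K$, this closure maps onto a semisimple adjoint group $G$ with solvable kernel, and $G$ comes from a split group over $\mathbb F_p$. As $K$ is separably closed, the quotient map becomes defined over $K$ after composing with a power of the Frobenius of $G$.
\end{proof}

By Example \ref{X:class}, the kernel cannot be avoided.

\begin{question}
If arbitrary algebraic groups are allowed as targets, can the kernel be chosen nilpotent of finite exponent?
\end{question}

\section{Definable subfields}

The root groups of the next section will be parametrised by definable subfields, which we now determine.

\begin{prop}\label{P:fields}
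A definable subfield $P$ of $K$ which contains some $K^{p^n}$ is a finite extension of $K^{p^m}$, for some $m\leq n$. In particular, it is definable in the pure field, and definably isomorphic to a finite extension of $K$.
\end{prop}

\begin{proof}
Choose $m$ maximal such that $PK^{p^m}$ is finite over $K^{p^m}$. The value $m=0$ qualifies, and no $m>n$ does. After extracting $p^m$-th roots, we have a finite extension $L$ of $K$ and a definable subfield $P\supset K^{p^n}$ of $L$, which spans $L$ over $K$ and lies in no finite-dimensional $K^p$-subspace. We must show that $P=L$.

Identify $L$ with $K^e$ by means of a basis $b_1,\dots,b_e$ taken from $P$. Let $M$ be a model over which $P$ and the multiplication of $L$ are defined. The dual $L^\vee=\operatorname{Hom}_K(L,K)$ has dimension $1$ over $L$. Therefore a $K$-subspace of $L^\vee$ which is stable under multiplication by all the $b_i$ is $0$ or $L^\vee$. By Remark \ref{R:free}, it suffices to find a free tuple in $P$.

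\emph{The separable case.} For $x$ in $P$, set
\[\Lambda_x=\Bigl\{\ell\in L^\vee\Bigm|\sum_i\ell(b_i)\,dx_i=0\text{ in }\Omega\Bigr\},\qquad\Lambda=\bigcap_{x\in P}\Lambda_x.\]
Multiplication by $b_i$ preserves $P$ and has a matrix over $M$, so it preserves $\Lambda$. If $\Lambda=L^\vee$, the coordinates of all elements of $P$ lie in $MK^p$. By compactness they lie in a finite-dimensional $K^p$-space, which is excluded. Hence $\Lambda=0$.

Choose $x$ in $P$ with $\Lambda_x$ of least dimension. If $y$ in $P$ is independent from $x$ over $M$, then $\Lambda_{x+y}=\Lambda_x\cap\Lambda_y$ by Lemma \ref{L:ind}, so $\Lambda_x\subset\Lambda_y$. For arbitrary $y$, choose a conjugate $x'$ of $x$ over $M$ independent from both. Then $\Lambda_x\subset\Lambda_{x'}\subset\Lambda_y$. Thus $\Lambda_x=\Lambda=0$, that is, $x$ is free.

\emph{The differential case.} Let $\delta$ act on $K^e$ coordinatewise. Denote by $\Lambda_j$ the space of those $\ell_j$ in $L^\vee$ which occur in an identity
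\[\ell_j(\delta^jx)+\dots+\ell_1(\delta x)+\ell_0(x)=0\quad\text{for all }x\in P,\]
with all $\ell_i$ in $L^\vee$. Substituting $b_ix$ for $x$ and using Leibniz' rule, we see that $\Lambda_j$ is stable under the $b_i$. If $\Lambda_j=L^\vee$, then $P$ satisfies a linear system expressing $\delta^jx$ in terms of lower derivatives. Its solutions have finite dimension over the constants $K^p$, which is excluded.

So all $\Lambda_j$ vanish, and the tuples $(x,\delta x,\dots,\delta^jx)$, for $x$ in $P$, span $K^{e(j+1)}$. They form a vector space over the infinite field $K^{p^{n+1}}$, and are therefore Zariski-dense. By compactness, $P$ contains a free tuple.
\end{proof}

\section{Zariski-dense subgroups}\label{S:dense}

Let $G$ be a split semisimple adjoint group over $\mathbb F_p$, with split maximal torus $T$ and root homomorphisms $x_\alpha$ normalised as in \cite{St16}.

Suppose for a moment that $G$ is simple. If $P$ is an infinite field, the groups $x_\alpha(P)$ generate the \emph{simple Chevalley group} over $P$. Now let $G$ have type $G_2$ with $p=3$, or $F_4$ with $p=2$, and consider infinite fields $P_s^p\subset P_l\subset P_s$. The groups $x_\alpha(P_l)$ for long roots and $x_\alpha(P_s)$ for short roots generate a \emph{mixed group} \cite[10.3.2]{Ti74}. All these groups are simple. By the Bruhat decomposition, their elements are products of a bounded number of root elements, so each is definable from its fields.

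Given a cocharacter $\mu$ of an affine algebraic group $\mathcal G$ over a field, let $Z(\mu)$ be its centraliser and $U(\mu)$ the subgroup of those $g$ with $\lim_{t\to0}\mu(t)g\mu(t)\inv=1$.

\begin{fact}\label{F:cell}
(\cite[Proposition 2.1.8]{CGP15}) Multiplication $U(-\mu)\times Z(\mu)\times U(\mu)\to\mathcal G$ is an open immersion. Denote its image by $O_{\mathcal G}(\mu)$. If $\mu$ factors through a closed subgroup $\mathcal S$, then $\mathcal S\cap O_{\mathcal G}(\mu)=O_{\mathcal S}(\mu)$.
\end{fact}

\begin{theorem}\label{T:dense}
Let $H$ be a definable Zariski-dense subgroup of $G(K)$. After conjugating $H$ in $G(K)$, the sets
\[V_\alpha=\{a\in K\mid x_\alpha(a)\in H\}\]
have the following properties, for some $n$.
\begin{enumerate}
\item Each $V_\alpha$ is a $K^{p^n}$-subspace which contains $1$ and is closed under inverses and under $(a,b)\mapsto a^2b$. It depends only on the orbit of $\alpha$ under the Weyl group.
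\item The group $S$ generated by all $x_\alpha(V_\alpha)$ is normal in $H$, and $H=S\cdot(H\cap T)$.
\item The group $S$ is the direct product of subgroups $S_i$, one in each simple factor $G_i$ of $G$, and for each $i$ one of the following holds.
\begin{enumerate}[(a)]
\item $S_i$ is the simple Chevalley group over a finite extension of some $K^{p^m}$.
\item $S_i$ is a mixed group over two such fields.
\item $p=2$ and $G_i$ has type $A_1$, $B_r$ or $C_r$. In the last two types, the spaces $V_l$ and $V_s$ of the long and short roots satisfy $\{a^2\mid a\in V_s\}\subset V_l\subset V_s$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
By saturation, $H$ contains a generic point $h$ of $G$ over $\mathbb F_p$. It is regular semisimple, and no non-trivial character of its maximal torus is trivial on it. So $h$ generates a Zariski-dense subgroup of that torus. The torus is defined over $K$, hence split, and after conjugation in $G(K)$ we may assume it is $T$. Choose $n\geq1$ for $H$ as in Lemma \ref{L:pieces}, and set $q=p^n$ and $F=K^q$.

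\begin{claim}\label{C:cell}
The group $H$ contains $T(F)$. If $\mu$ is a regular cocharacter of $T$ and $u^-tu^+$ lies in $H$, with $u^\pm$ in $U(\pm\mu)(K)$ and $t$ in $T(K)$, then all three factors lie in $H$.
\end{claim}

Let $L\subset K$ be a finite extension of $F$, and let $\mathcal G$ be the Weil restriction of $G$ from $L$ to $F$, so that $\mathcal G(F)=G(L)$. Denote by $\mathcal S$ the Zariski closure of $H\cap G(L)$ in $\mathcal G$. By Lemma \ref{L:pieces}, the group $H$ contains the $F$-points of a dense open subset $Y$ of $\mathcal S$. For $g$ in $\mathcal S(F)$, the dense open set $Y\cap gY\inv$ has an $F$-point, so $g$ lies in $H$. Hence
\[H\cap G(L)=\mathcal S(F).\]
Since $h^q$ lies in $T(F)$ and generates a dense subgroup of $T$, the group $\mathcal S$ contains the split $F$-torus $T$. This proves the first assertion. For the second, choose $L$ containing the coordinates of the three factors. Then $u^-tu^+$ lies in $\mathcal S\cap O_{\mathcal G}(\mu)$, and Fact \ref{F:cell} shows that its factors lie in $\mathcal S(F)$.

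\begin{claim}\label{C:roots}
Let $\mu$ be a regular cocharacter. The roots which are positive on $\mu$ can be ordered so that a product $\prod_ix_{\alpha_i}(a_i)$ lies in $H$ only if each factor does.
\end{claim}

Choose a cocharacter $\nu$ for which the ratios $\langle\alpha_i,\nu\rangle/\langle\alpha_i,\mu\rangle$ are distinct, and order the roots by increasing ratio. Take a rational number $c$ strictly between the $j^{\text{th}}$ ratio and the next. A positive multiple of $\nu-c\mu$ is a regular cocharacter which is negative on $\alpha_1,\dots,\alpha_j$ and positive on the other $\alpha_i$. By Claim \ref{C:cell}, the product of the first $j$ factors lies in $H$. As $j$ was arbitrary, Claim \ref{C:roots} follows.

\medskip
By density, $H$ contains an element of the open cell all of whose root coordinates are non-zero, so every $V_\alpha$ is non-zero. Again by density, each element of $H$ is a product of two elements of $H$ in the open cell. Thus $H$ is generated by $S$ and $H\cap T$, which normalises $S$. This proves (2).

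Since $G$ is adjoint, each root maps $T(F)$ onto $F^*$, so $V_\alpha$ is an $F$-subspace. Take non-zero $a$ in $V_\alpha$ and $b$ in $V_{-\alpha}$. For $t$ in $F$ with $v=1+tab\neq0$, a computation in $\SL_2$ gives
\[x_\alpha(a)\,x_{-\alpha}(tb)=x_{-\alpha}(tb/v)\,\alpha^\vee(v)\,x_\alpha(a/v).\]
By Claim \ref{C:cell}, the element $a/v$ lies in $V_\alpha$. As $v^q$ belongs to $F$, the space $V_\alpha$ also contains
\[av^{q-1}=\sum_{j=0}^{q-1}(-t)^j\,a(ab)^j.\]
This holds for infinitely many $t$, so each $a(ab)^j$ with $j<q$ lies in $V_\alpha$. For $j=1$ we get $a^2b\in V_\alpha$. For $j=q-1$ we get $(ab)^q/b\in V_\alpha$, that is, $b\inv\in V_\alpha$.

Conjugating by an element of $T(K)$, we may assume that $1\in V_\alpha$ for each simple root $\alpha$. Then $1\in V_{-\alpha}$, so $H$ contains $x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$. This element conjugates $x_\beta(a)$ to $x_{s_\alpha\beta}(\pm a)$. Therefore $V_\beta$ depends only on the orbit of $\beta$. In particular $V_\beta=V_{-\beta}$, and (1) follows.

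For (3), fix a simple factor. If $p$ is odd, then $V_\alpha$ is a field, being closed under sums, squares and inverses. In any characteristic, $V_\alpha$ is a field if $\alpha$ lies in a closed subsystem of type $A_2$, by the relation $[x_\alpha(a),x_\beta(b)]=x_{\alpha+\beta}(\pm ab)$.

Suppose that there are two root lengths. Let $\alpha$ be a short and $\beta$ a long simple root, joined by an edge of multiplicity $e\in\{2,3\}$. By Chevalley's formula, the coordinate of $[x_\alpha(a),x_\beta(b)]$ at the root $j\alpha+\beta$ is $\pm a^jb$, for $1\leq j\leq e$, whatever the order of the factors. Moreover,
\[[x_\alpha(a),x_{(e-1)\alpha+\beta}(1)]=x_{e\alpha+\beta}(\pm ea).\]
By Claim \ref{C:roots}, we have $V_l\subset V_s$, and both $a^e$ and $ea$ lie in $V_l$ for all $a$ in $V_s$. Thus $V_l=V_s$, unless $p=e$.

Every root of $F_4$, every long root of $G_2$ and every root of a simply laced irreducible system of rank at least $2$ lies in a closed subsystem of type $A_2$. Hence, outside case (c), the $V_\alpha$ are fields. They are all equal, except possibly for $G_2$ with $p=3$ and $F_4$ with $p=2$. Proposition \ref{P:fields} completes the proof.
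\end{proof}

Theorems \ref{T:linear} and \ref{T:dense} together describe all interpretable groups modulo solvable ones. For odd $p$ the result reads as follows.

\begin{cor}
If $p$ is odd, every interpretable group $H$ has definable subgroups
\[R\trianglelefteq S\trianglelefteq H_1\leq H\]
such that $H_1$ has finite index, $H_1/S$ is abelian, $R$ is solvable, and $S/R$ is definably isomorphic to a finite product of simple groups as in (a) and (b) of Theorem \ref{T:dense}.
\end{cor}

\begin{cor}\label{C:simple}
An infinite definably simple interpretable group is definably isomorphic to a Zariski-dense subgroup $H$ of $G(K)$, with $G$ simple and adjoint. Unless we are in case (c) of Theorem \ref{T:dense}, the group $H$ is the Chevalley group or the mixed group $S$.
\end{cor}

\begin{proof}
Such a group has no proper definable subgroup of finite index. It is not solvable: otherwise it would have a non-trivial abelian normal subgroup $A$, and the centre of the centraliser of $A$ is definable by stability. So the homomorphism of Theorem \ref{T:linear} is injective. Each $H\cap G_i$ is a definable normal subgroup containing $S_i$, so $G$ has a single simple factor. In cases (a) and (b), the normal subgroup $S$ is definable, so it equals $H$.
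\end{proof}

This proves part (2) of the Main Theorem.

\section{Algebraicity of simple groups}\label{S:alg}

For the separable case in characteristic $2$, we need an analogue of the theorem of Messmer, Bouscaren and Delon. We deduce it from equationality.

The \emph{$\lambda$-tame} formulae of \cite{MPZ} are, up to equivalence, obtained from polynomial equations by conjunctions and by passing from $\psi(x,z)$ to
\[\exists z\Bigl(z\neq0\land\sum_{i\geq1}z_i^pq_i(x)=0\Bigr)\ \lor\ \exists z\Bigl(q_0(x)=\sum_{i\geq1}z_i^pq_i(x)\land\psi(x,z)\Bigr),\]
for polynomials $q_i$ with integer coefficients. Written in this way, they are existential ring formulae. If one of them holds of a tuple from a closed field, witnesses can be found in that field.

\begin{fact}\label{F:tame}
(\cite[Remark 4.5, Proposition 4.6 and Theorem 5.1]{MPZ}) In $\scf$, every formula is a Boolean combination of $\lambda$-tame ones, and these are closed under polynomial substitution. They are equations: if an instance holds for all terms of an infinite indiscernible sequence after the first, then it holds for the first one too.
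\end{fact}

\begin{theorem}\label{T:alg}
In the separable case, every connected definable subgroup $H$ of $\GL_N(K)$ is algebraic.
\end{theorem}

\begin{proof}
Let $H$ be defined over the model $M$, and let $x$ be generic over $M$. By a \emph{tame condition} we mean an instance over $M$ of a $\lambda$-tame formula.

A tame condition $\varphi$ satisfied by $x$ holds for every $z$ in $H$. Indeed, let $(u_i)_{i<\omega}$ be independent generics over $Mz$, and set $v=u_0\inv z$. For $i>0$, the product $u_iv$ is generic and satisfies $\varphi$. By Fact \ref{F:tame}, applied to $\varphi(uv)$ as a formula in $u$, so does $u_0v=z$.

We next show that $k_x$ is finitely generated over $M$. There are tame conditions such that $\varphi_0\land\neg\varphi_1\land\dots\land\neg\varphi_r$ holds for $x$ and implies membership in $H$. Let $F\subset K$ be finitely generated over $M$ and contain $x$ and witnesses for $\varphi_0(x)$. Since $F$ is separable over $M$, it is $M$-isomorphic to a closed subfield $F'$ of $K$: send a separating transcendence basis to a free tuple. Let $x'$ be the image of $x$.

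The tuple $x'$ satisfies $\varphi_0$. A tame condition true of $x'$ has witnesses in $F'$, so it is true of $x$. Therefore $x'$ satisfies none of $\varphi_1,\dots,\varphi_r$, and lies in $H$. By the second paragraph, $x$ and $x'$ satisfy the same tame conditions, so they have the same type over $M$. Hence $k_x$ is isomorphic to the subfield $k_{x'}$ of $F'$, and is finitely generated.

As in Lemma \ref{L:rho}, we have a birational group law on a tuple generating $k_x$, which we can now take finite. Facts \ref{F:Weil} and \ref{F:groups} give a connected algebraic group $\mathcal G$ over $M$ and a definable homomorphism $g\colon H\to\mathcal G(K)$ such that $g(x)$ is a generic point of $\mathcal G$ and $M(g(x))=k_x$. Since $x$ is real, it is a rational function of $g(x)$, so $g$ is injective.

Given $y$ in $\mathcal G(K)$, take $x$ generic over a model $M'$ for $y$. Both $g(x)$ and $yg(x)$ are generic points of $\mathcal G$ over $M'$, and both generate the closed field $M'k_x$. They have the same type over $M'$, so $yg(x)$ lies in the image of $g$. Hence so does $y$.
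\end{proof}

\begin{cor}
An infinite definably simple group interpretable in $\scf$, or in $\dcf_p$ for odd $p$, is algebraic.
\end{cor}

\begin{proof}
By Corollary \ref{C:simple}, we may assume that the group is linear. In the differential case, it is then a simple group definable in the pure field, by Proposition \ref{P:fields}. In both cases it is connected, and Theorem \ref{T:alg} applies.
\end{proof}

\subsection*{Encore: a simple group which remembers the derivation}

Let $K$ be a model of $\dcf_2$. Our example is one of the rank one groups considered by Timmesfeld \cite{Tim01}. That groups of this kind can be stable is known from work of Chatzidakis and Cherlin. The point here is to build the underlying vector space from $\delta$.

Choose $t$ with $\delta t=1$, and set $L=K(\varepsilon)$, where $\varepsilon^2=t$. The map $D=\delta^2$ is a derivation of $K$ which vanishes on $L^2=K^2(t)$. Hence
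\[V=\{z+\varepsilon Dz\mid z\in K\}\]
is an $L^2$-subspace of $L$ containing $1$. It is closed under inverses, because $a\inv=a/a^2$. Let $S$ be the subgroup of $\SL_2(L)$ generated by the upper and lower unitriangular matrices $x_+(a)$ and $x_-(a)$, for $a$ in $V$.

\begin{theorem}
The group $S$ is definable and simple. It is not definably isomorphic to a group interpretable in the pure field $K$.
\end{theorem}

\begin{proof}
Write $U^\pm=x_\pm(V)$ and $h(a)=\operatorname{diag}(a,a\inv)$, and set $T=h(L^*)$ and $w=x_+(1)x_-(1)x_+(1)$. A product $x_+(a)x_-(b)x_+(c)$ is antidiagonal exactly if $b=a\inv$ and $c=a$, and then
\begin{equation}\label{E:w}
x_+(a)\,x_-(a\inv)\,x_+(a)=h(a)w.
\end{equation}

For $u$, $v$ and $z$ in $K$, the product $(u+\varepsilon v)(z+\varepsilon Dz)$ lies in $V$ if and only if
\[tv\,D^2z+t(Dv)\,Dz+(Du+v)\,z=0.\]
If $v\neq0$, this linear differential equation has a non-zero solution in $K$. So every element of $L\setminus K$ is a quotient of two elements of $V$. It follows that $V\setminus\{0\}$ generates $L^*$, and $S$ contains $T$, by \eqref{E:w}.

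The group $T$ normalises $U^+$, and by \eqref{E:w} the set $U^+T\cup U^+TwU^+$ is stable under left multiplication by $w$. It therefore equals $S$, which is thus definable and acts doubly transitively on the cosets of $U^+T$. The kernel of the action lies in $T$, so it centralises $U^+$ and is trivial. The conjugates of the abelian group $U^+=[T,U^+]$ generate $S$. By Iwasawa's criterion, $S$ is simple.

Call a set \emph{field-definable} if it is definable in the pure field. Suppose that the last assertion of the theorem fails. By Corollary \ref{C:simple}, applied to the pure field, there is a definable embedding $\rho\colon S\to\GL_N(K)$ with field-definable image. The groups $T$ and $U^\pm$ are centralisers in $S$ of single elements, so their images are field-definable too. Let $M$ be a model containing all parameters.

We claim that $\rho\circ h$ is field-definable. For $c\neq0$ in $\bigcap_nK^{2^n}$, the field $M(c,c^{1/2},c^{1/4},\dots)$ is closed, by the proof of Lemma \ref{L:pieces}, so it contains the entries of $\rho(h(c))$. By compactness, some $K^{2^n}\setminus\{0\}$ is covered by finitely many definable sets, on each of which $\rho(h(c))$ is a rational function of $c^{1/2^n}$. After increasing $n$, these sets are field-definable, by Lemma \ref{L:pieces}. So $\rho\circ h$ is field-definable on $K^{2^n}\setminus\{0\}$. Squaring is injective on $T$. Thus, for any $a$ in $L^*$, the element $\rho(h(a))$ is the unique $2^{n+1}$-th root in $\rho(T)$ of $\rho(h(a^{2^{n+1}}))$. This proves the claim.

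By \eqref{E:w}, a non-zero $a$ lies in $V$ exactly if $\rho(h(a))\rho(w)$ belongs to $\rho(U^+)\rho(U^-)\rho(U^+)$. So $V$, and with it the map $D$, is field-definable over $M$. Take $z$ free over $M$. The extension $M(z)\subset K$ is separable, so $M(z)$ is definably closed in the pure field and must contain $Dz=\delta^2z$. This contradicts the freeness of $z$.
\end{proof}

\begin{question}
Which subspaces $V_\alpha$ occur in case (c) of Theorem \ref{T:dense} for $\dcf_2$? Is the group $S$ always definable in that case?
\end{question}

\end{document}
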